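\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{Result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Lorentzian Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Postnikov--Stanley degree polynomial of every Bruhat interval in every Coxeter group is Lorentzian. This was known for Weyl groups, where the polynomials compute degrees of Richardson varieties, but no such varieties are available in general. We also determine the exact signature of the associated quadratic forms, which gives Alexandrov--Fenchel inequalities together with their equality cases. The proof is elementary, and rests on a criterion for weighted posets that reduces the problem to intervals of length three.
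\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a Hodge index theorem for intervals in Bruhat order. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $V$ be its geometric representation, with basis of simple roots $\{\alpha_s\}$. Each cover relation $x\lessdot y$ is labeled by the positive root $\beta(x,y)$ of the reflection $x^{-1}y$. For an interval $[u,w]$ of length $d$ and linear forms $\lambda_1,\dots,\lambda_d\in V^*$, define the \textbf{mixed degree}
\[
\deg_u^w(\lambda_1,\dots,\lambda_d)=\sum_{u=x_0\lessdot x_1\lessdot\cdots\lessdot x_d=w}\;\prod_{i=1}^d\lambda_i\big(\beta(x_{i-1},x_i)\big).
\]
Let $K\subseteq V^*$ be the open cone of forms that are positive on all simple roots. We ask whether mixed degrees of elements of $K$ obey the Alexandrov--Fenchel inequality
\begin{equation}
\tag{AF}\deg_u^w(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_d)^2\geq\deg_u^w(\lambda_1,\lambda_1,\lambda_3,\dots,\lambda_d)\deg_u^w(\lambda_2,\lambda_2,\lambda_3,\dots,\lambda_d).
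\end{equation}
In the language of Br\"and\'en and Huh \cite{BH}, the question is whether the \textbf{degree polynomial}
\[
D_u^w(\lambda)=\frac1{d!}\deg_u^w(\lambda,\dots,\lambda)
\]
is Lorentzian in the variables $z_s=\lambda(\alpha_s)$.

Postnikov and Stanley \cite{PS} studied these polynomials for Weyl groups, where they record iterations of Chevalley's formula. Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS} proved that $D_e^w$ is Lorentzian for symmetric groups, and An, Tung, and Zhang \cite{ATZ} proved that $D_u^w$ is Lorentzian for all intervals in Weyl groups. Both proofs apply the Khovanskii--Teissier inequalities to a Schubert or Richardson variety. For $H_3$, $H_4$, and most infinite Coxeter groups, no flag variety is known, and these arguments do not apply. Our main result answers the question for all Coxeter groups. Let $V_u^w\subseteq V$ be the span of the labels of the covers in $[u,w]$.

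\begin{Result}[Theorem~\ref{thm:main}]
For every Bruhat interval $[u,w]$ in every Coxeter group, $D_u^w$ is Lorentzian. Moreover, if $d\geq2$ and $\lambda_3,\dots,\lambda_d\in K$, then the symmetric form
\[
(\lambda_1,\lambda_2)\mapsto\deg_u^w(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_d)
\]
has exactly one positive eigenvalue, and its radical is the annihilator of $V_u^w$.
\end{Result}

Thus (AF) holds, with equality exactly when $\lambda_1$ and $\lambda_2$ are proportional on $V_u^w$. It also follows that $D_u^w$ has M-convex support and that its normalized coefficients are log-concave along root directions (Corollary~\ref{cor:AF}).

It is tempting to argue by induction using the recursion $\partial_\lambda D_u^w=\sum_{a\gtrdot u}\lambda(\beta(u,a))D_a^w$. The obstacle is that the individual terms $D_a^w$ need not be derivatives of $D_u^w$, since an interval can have many more atoms than there are variables. We therefore extend $D_u^w$ to a polynomial with one variable for each element of $[u,w]$. The extension makes sense for any graded poset $X$ equipped with positive weights on its covers and an increasing height function. Its derivatives factor into polynomials of the same kind and \emph{local polynomials} $L_y^z$, one for each subinterval, where $L_y^z$ has degree one less than the length of $[y,z]$. We call $X$ \emph{Lorentzian} if all of these polynomials are Lorentzian on a suitable cone.

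\begin{Result}[Theorem~\ref{thm:criterion}]
A weighted poset is Lorentzian if
\begin{enumerate}
\item[(A)] the open interval $(y,z)$ is connected whenever $[y,z]$ has length at least three, and
\item[(B)] the quadratic form $L_y^z$ has at most one positive eigenvalue whenever $[y,z]$ has length three.
\end{enumerate}
\end{Result}

To apply this criterion, we weight the cover $x\lessdot y$ by the reciprocal of the height of the root $x\beta(x,y)$. An identity among the four labels of an interval of length two shows that this choice recovers $D_u^w$. Condition (B) then concerns a matrix supported on a cycle of arbitrary size, and we verify it by using reflection orders to count the sign changes of its null vectors.

\subsection*{Contents}

Section~\ref{sec:setup} collects what we need about Lorentzian polynomials and Coxeter groups. Section~\ref{sec:posets} constructs the polynomials of a weighted poset, and Section~\ref{sec:criterion} proves the criterion. In Section~\ref{sec:bruhat}, we show that Bruhat intervals satisfy it. The main theorem and its consequences are proved in Section~\ref{sec:main}.

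\subsection*{Related work}

For lower intervals $[e,w]$ in an arbitrary Coxeter group, the signature statement can be extracted from the Hodge theory of Soergel modules of Elias and Williamson \cite{EW}, combined with Cattani's mixed Hodge--Riemann relations \cite{Cattani}. We regard that case as known. To our knowledge, the case of general intervals has remained open; it is the natural question left by \cite{ATZ}, though we do not know of a place where it is stated as a formal conjecture. Our proof uses neither varieties nor Soergel modules, and it gives no Hodge--Riemann relations in higher degree.

The recursion defining $L_y^z$ is adapted from the one used by Br\"and\'en and Leake \cite{BL} for lattices of flats, which Leake, Lindberg, and Oveis Gharan \cite{LLO} extended to weighted path complexes. Reducing the Lorentzian property to connectivity and a quadratic base case is the method of \cite{BL} and, for tropical fans, of Ross \cite{Ross}. What is added here is the extension of $D_u^w$ to this framework, a cone on which the induction runs, and the analysis of Bruhat intervals in Section~\ref{sec:bruhat}.

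\section{Lorentzian polynomials and Coxeter groups}\label{sec:setup}

This section fixes notation and states the results that we quote.

\subsection{Lorentzian polynomials}

A homogeneous polynomial with nonnegative coefficients is \textbf{Lorentzian} if its support is M-convex and each of its iterated partial derivatives of degree two has at most one positive eigenvalue \cite[Theorem~2.25]{BH}. The set of all exponents of a fixed degree is M-convex. Lorentzian polynomials are closed under limits in a fixed degree, and under products \cite[Corollary~2.32]{BH}.

Let $C$ be a nonempty open convex cone in a finite-dimensional real vector space $E$. As in \cite{BL}, a homogeneous polynomial $F$ of degree $d$ on $E$ is \textbf{$C$-Lorentzian} if, for all $v_1,\dots,v_d\in C$,
\begin{enumerate}
\item[(P)] $\partial_{v_1}\cdots\partial_{v_d}F>0$, and
\item[(H)] if $d\geq2$, the form $(x,y)\mapsto\partial_x\partial_y\partial_{v_3}\cdots\partial_{v_d}F$ has at most one positive eigenvalue.
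\end{enumerate}
For $d=0$, this says that $F$ is a positive constant.

\begin{lemma}\label{lem:closure}
Let $F$ and $F'$ be $C$-Lorentzian.
\begin{enumerate}
\item For $v_1,\dots,v_m\in\overline C$, the polynomial $F(t_1v_1+\cdots+t_mv_m)$ is Lorentzian.
\item The product $FF'$ is $C$-Lorentzian.
\end{enumerate}
\end{lemma}

\begin{proof}
If every $v_i$ lies in $C$, then all coefficients in (1) are positive, and the quadratic derivatives are pullbacks of forms in (H). The general case is a limit. In (2), property (P) follows from the Leibniz rule. For (H), enlarge the given vectors to a list $v_1,\dots,v_m\in C$ that spans $E$. Then $(FF')(\sum t_iv_i)$ is a product of Lorentzian polynomials. Hence the form in (H) has at most one positive eigenvalue after pulling back along a surjection, and so it has at most one itself.
\end{proof}

If a symmetric form $Q$ has at most one positive eigenvalue and $Q(v,v)>0$, then $Q$ is negative semidefinite on $v^\perp$. Consequently,
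\begin{equation}\label{eq:reverse}
Q(x,v)^2\geq Q(x,x)Q(v,v),\quad\text{with equality if and only if }x\in\R v+\rad Q.
\end{equation}

The next lemma is a form of \cite[Proposition~2.4]{BL}. Its proof, which we include for completeness, is the argument of \cite{CKMS,SvH}.

\begin{lemma}\label{lem:bochner}
Let $F$ be homogeneous of degree $d\geq3$ and invariant under translation by a subspace $N\subseteq E$, and let $e_1,\dots,e_m$ span $E$ modulo $N$. Suppose that
\begin{enumerate}
\item every element of $C$ is congruent modulo $N$ to some $\sum c_ie_i$ with all $c_i>0$,
\item every $\partial_{e_i}F$ is $C$-Lorentzian, and
\item for all $v_3,\dots,v_d\in C$, the numbers $\partial_{e_i}\partial_{e_j}\partial_{v_3}\cdots\partial_{v_d}F$ with $i\neq j$ are nonnegative, and the positive ones define a connected graph on $\{1,\dots,m\}$.
\end{enumerate}
Then $F$ is $C$-Lorentzian.
\end{lemma}

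\begin{proof}
Property (P) follows from (1) and (2). Fix $v_3,\dots,v_d\in C$, and pull back the trilinear form $T(x,y,z)=\partial_x\partial_y\partial_z\partial_{v_4}\cdots\partial_{v_d}F$ along the surjection $\R^m\to E/N$. Let $c\in\R^m_{>0}$ represent $v_3$, and put $\mu_i=T(e_i,c,c)>0$. Define
\[
(Ax)_i=\frac{c_i}{\mu_i}T(e_i,x,c)\quad\text{and}\quad\langle x,y\rangle=\sum_i\frac{\mu_i}{c_i}x_iy_i.
\]
Then $\langle x,Ay\rangle=T(x,y,c)$, so $A$ is self-adjoint, and $Ac=c$. By (3) and the Perron--Frobenius theorem, $1$ is the largest eigenvalue of $A$ and is simple. By (2) and \eqref{eq:reverse},
\[
\langle Ax,Ax\rangle=\sum_i\frac{c_i}{\mu_i}T(e_i,x,c)^2\geq\sum_ic_iT(e_i,x,x)=\langle x,Ax\rangle.
\]
Thus $A$ has no eigenvalue in $(0,1)$, which proves (H).
\end{proof}

\subsection{Roots and Bruhat order}

Our reference is \cite{BB}. The space $V$ carries the symmetric form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$. Each reflection $t\in W$ has a unique positive root $\beta$, which satisfies $B(\beta,\beta)=1$, and $t$ acts by $v\mapsto v-2B(v,\beta)\beta$. Distinct positive roots are never proportional. We have $\ell(xt)>\ell(x)$ if and only if $x\beta$ is positive, and $\ell(x)$ is the size of
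\[
\Inv(x)=\{\gamma\mid\gamma\text{ is a positive root and }x\gamma\text{ is negative}\}.
\]
The \textbf{height} $\hgt\in K$ is the linear form with $\hgt(\alpha_s)=1$ for all $s$.

For a Weyl group, the labels in \cite{PS,ATZ} are normalized crystallographically. This only rescales $D_u^w$ and its variables by positive constants, because the number of reflections from each conjugacy class along a maximal chain of $[u,w]$ does not depend on the chain.

A \textbf{reflection order} is a total order on the positive roots in which any root that is a positive combination of two others lies between them. We use the following facts about a Bruhat interval $[y,z]$ of length $r$.
\begin{enumerate}
\item[(F1)] The interval is finite and graded, and for $r\geq2$ the order complex of $(y,z)$ is a sphere of dimension $r-2$ \cite[Theorem~2.7.7]{BB}. In particular, $(y,z)$ has two elements if $r=2$, its Hasse diagram is a cycle if $r=3$, and it is connected if $r\geq3$.
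\item[(F2)] For any reflection order, $[y,z]$ has exactly one maximal chain with increasing labels, and this chain is lexicographically first \cite[Proposition~4.3]{Dyer93}.
\end{enumerate}

Every $\lambda\in V^*$ gives rise to a reflection order. Extend $\lambda$ to a list of forms spanning $V^*$, and order the vectors $\beta/\hgt(\beta)$ lexicographically by their values on the list. We call the result a \textbf{$\lambda$-order}. The \textbf{slope} $\lambda(\beta)/\hgt(\beta)$ is weakly increasing along it.

\section{Lorentzian posets}\label{sec:posets}

We now construct the polynomials that will extend $D_u^w$.

\begin{definition}
A \textbf{weighted poset} is a finite graded poset $X$ with minimum $u$ and maximum $w$, together with a number $\omega(x,y)>0$ for each cover $x\lessdot y$ and a strictly increasing function $h:X\to\R$.
\end{definition}

We write $\ell(y,z)$ for the length of $[y,z]$, $e_x\in\R^X$ for the indicator function of $x$, and $\partial_x$ for $\partial_{e_x}$. Given $y<z$ and $x\in[y,z]$, set
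\[
\theta_y^z(x)=\frac{h(x)-h(y)}{h(z)-h(y)},\qquad
\pi_y^zf(x)=f(x)-\big(1-\theta_y^z(x)\big)f(y)-\theta_y^z(x)f(z).
\]
Thus $\pi_y^z$ subtracts from $f\in\R^X$ the combination of $1$ and $h$ that agrees with $f$ at $y$ and $z$.

\begin{definition}
The \textbf{local polynomials} $L_y^z$, for $y<z$, and the \textbf{global polynomials} $G_y$, for $y\in X$, are the polynomials on $\R^X$ defined by $L_y^z=\omega(y,z)$ if $y\lessdot z$, by $G_w=1$, and otherwise by
\begin{align*}
L_y^z(f)&=\frac1{\ell(y,z)-1}\sum_{y<x<z}\pi_y^zf(x)\,L_y^x(f)\,L_x^z(f),\\
G_y(f)&=\frac1{\ell(y,w)}\sum_{y<x\leq w}\big(f(x)-f(y)\big)\,L_y^x(f)\,G_x(f).
\end{align*}
\end{definition}

By induction, $L_y^z$ is homogeneous of degree $\ell(y,z)-1$, depends only on the values of $f$ on $[y,z]$, and is invariant under adding multiples of $1$ and $h$. Likewise, $G_y$ is homogeneous of degree $\ell(y,w)$, depends only on the values on $[y,w]$, and is invariant under adding constants. When $\ell(y,z)=2$, we have
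\begin{equation}\label{eq:lengthtwo}
L_y^z(f)=\sum_{y<a<z}\omega(y,a)\,\omega(a,z)\,\pi_y^zf(a).
\end{equation}
We call $g\in\R^X$ \textbf{flat} if all of the linear forms \eqref{eq:lengthtwo} vanish on it. The functions $1$ and $h$ are flat.

\begin{proposition}\label{prop:derivatives}
The following hold in any weighted poset.
\begin{enumerate}
\item $\partial_xL_y^z=L_y^xL_x^z$ for $y<x<z$.
\item $\partial_xG_y=L_y^xG_x$ for $y<x\leq w$.
\item Every $L_y^z$ is invariant under adding flat functions.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following consequence of Euler's identity. If $F_1,\dots,F_m$ are homogeneous of degree $k$ in $t_1,\dots,t_m$ and $\partial_jF_i=\partial_iF_j$ for all $i\neq j$, then $F=\frac1{k+1}\sum t_iF_i$ satisfies $\partial_iF=F_i$.

We prove (1) by induction on $\ell(y,z)$. Both sides are invariant under adding multiples of $1$ and $h$, so we may restrict to $f(y)=f(z)=0$, where $\pi_y^zf=f$. Put $F_x=L_y^xL_x^z$. If $x$ and $x'$ are incomparable, then $\partial_{x'}F_x=0=\partial_xF_{x'}$. If $x<x'$, then the induction hypothesis gives
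\[
\partial_{x'}F_x=L_y^xL_x^{x'}L_{x'}^z=\partial_xF_{x'}.
\]
This proves (1). For (2), restrict to $f(y)=0$ and put $F_x=L_y^xG_x$. The same argument applies, with both mixed derivatives now equal to $L_y^xL_x^{x'}G_{x'}$ when $x<x'$.

For (3), let $g$ be flat and put $R=\partial_gL_y^z$. If $\ell(y,z)\leq2$, then $R=0$ by definition. Otherwise $R$ is homogeneous of positive degree, and by induction
\[
\partial_xR=\partial_g(L_y^xL_x^z)=0\quad\text{for all }x\in(y,z).
\]
The derivatives of $R$ along $1$ and $h$ also vanish. These directions span $\R^{[y,z]}$, so $R=0$.
\end{proof}

Combining the proposition with the invariance properties, we obtain, for any $f\in\R^X$,
\begin{equation}\label{eq:directional}
\partial_fL_y^z=\sum_{y<x<z}\pi_y^zf(x)\,L_y^xL_x^z,\qquad
\partial_fG_y=\sum_{y<x\leq w}\big(f(x)-f(y)\big)L_y^xG_x.
\end{equation}
On flat functions, the global polynomial is a sum over maximal chains.

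\begin{proposition}\label{prop:chains}
If $d=\ell(y,w)$ and $g_1,\dots,g_d$ are flat, then
\[
\partial_{g_1}\cdots\partial_{g_d}G_y=\sum_{y=x_0\lessdot\cdots\lessdot x_d=w}\;\prod_{i=1}^d\omega(x_{i-1},x_i)\big(g_i(x_i)-g_i(x_{i-1})\big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:derivatives}(3), $L_y^x$ vanishes on the subspace of flat functions whenever $\ell(y,x)\geq2$. On that subspace, \eqref{eq:directional} therefore reads
\[
\partial_{g_1}G_y=\sum_{x\gtrdot y}\omega(y,x)\big(g_1(x)-g_1(y)\big)G_x.
\]
Differentiate along $g_2,\dots,g_d$ and use induction.
\end{proof}

It remains to choose a cone. Call $f$ \textbf{strictly concave} if $\pi_y^zf(x)>0$ whenever $y<x<z$, and define
\[
C(X)=\{f\in\R^X\mid f\text{ is strictly increasing, and }f-g\text{ is strictly concave for some flat }g\}.
\]
This is an open convex cone. The function $-e^{-h}$ is strictly increasing and strictly concave. Hence $g-\epsilon e^{-h}\in C(X)$ for every weakly increasing flat $g$ and every $\epsilon>0$. In particular, $C(X)$ is nonempty, and
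\begin{equation}\label{eq:boundary}
\text{every weakly increasing flat function lies in }\overline{C(X)}.
\end{equation}

\begin{definition}
A weighted poset $X$ is \textbf{Lorentzian} if all of its local and global polynomials are $C(X)$-Lorentzian.
\end{definition}

\section{A length-three criterion for Lorentzian posets}\label{sec:criterion}

In this section, we reduce the Lorentzian property to the quadratic local polynomials. A poset is \textbf{connected} if its comparability graph is connected.

\begin{theorem}\label{thm:criterion}
A weighted poset $X$ is Lorentzian if
\begin{enumerate}
\item[\textnormal{(A)}] $(y,z)$ is connected whenever $\ell(y,z)\geq3$, and
\item[\textnormal{(B)}] $L_y^z$ has at most one positive eigenvalue whenever $\ell(y,z)=3$.
\end{enumerate}
\end{theorem}

We first dispose of two statements that need no hypotheses.

\begin{lemma}\label{lem:positive}
All local and global polynomials satisfy \textnormal{(P)} on $C(X)$.
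\end{lemma}

\begin{proof}
We use induction on the degree, the case of degree zero being clear. Let $f\in C(X)$, and choose a flat $g$ with $f-g$ strictly concave. By Proposition~\ref{prop:derivatives}(3), $\partial_fL_y^z=\partial_{f-g}L_y^z$. Thus \eqref{eq:directional} expresses both $\partial_fL_y^z$ and $\partial_fG_y$ as positive combinations of products of polynomials of lower degree. Such products satisfy (P) by induction and the Leibniz rule.
\end{proof}

\begin{lemma}\label{lem:globalquadratic}
If $\ell(y,w)=2$, then $G_y$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
We may assume that $f(y)=0$. With $\omega_a=\omega(y,a)\omega(a,w)$ and $\theta_a=\theta_y^w(a)$, the definition gives
\begin{align*}
2G_y(f)&=\sum_{y<a<w}\omega_a\Big(f(a)\big(f(w)-f(a)\big)+f(w)\big(f(a)-\theta_af(w)\big)\Big)\\
&=\sum_{y<a<w}\omega_a\Big((1-\theta_a)f(w)^2-\big(f(w)-f(a)\big)^2\Big).
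\end{align*}
This is negative semidefinite on the hyperplane $f(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use induction on the degree, treating local and global polynomials together. Degrees at most two are covered by (B) and Lemmas~\ref{lem:positive} and~\ref{lem:globalquadratic}. In higher degree, we check the hypotheses of Lemma~\ref{lem:bochner}.

For $F=L_y^z$, take the vectors $e_x$ with $x\in(y,z)$, and let $N$ be spanned by the flat functions and the functions that vanish on $[y,z]$. These vectors span $\R^X$ modulo $N$, since $1,h\in N$. If $f\in C(X)$ and $f-g$ is strictly concave with $g$ flat, then $f$ is congruent to $\sum_x\pi_y^z(f-g)(x)\,e_x$, which gives (1). Each $\partial_xF=L_y^xL_x^z$ is $C(X)$-Lorentzian by induction and Lemma~\ref{lem:closure}, which gives (2). Finally, $\partial_x\partial_{x'}F$ is zero if $x$ and $x'$ are incomparable, and it equals $L_y^xL_x^{x'}L_{x'}^z$ if $x<x'$. By Lemma~\ref{lem:positive}, the numbers in (3) are nonnegative and their graph is the comparability graph of $(y,z)$. This is connected by (A).

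For $F=G_y$, take the vectors $e_x$ with $y<x\leq w$, and let $N$ consist of the functions that are constant on $[y,w]$. Every $f\in C(X)$ is congruent to $\sum_x(f(x)-f(y))e_x$, which gives (1). Conditions (2) and (3) follow as before from
\[
\partial_xF=L_y^xG_x\quad\text{and}\quad\partial_x\partial_{x'}F=L_y^xL_x^{x'}G_{x'}\quad(x<x').
\]
Here the graph is connected because $w$ is comparable to every element.
\end{proof}

To use the criterion, we need the form in (B) explicitly. Suppose that $\ell(y,z)=3$, and write $\theta_x=\theta_y^z(x)$. When $f(y)=f(z)=0$, substituting \eqref{eq:lengthtwo} into the definition gives
\begin{equation}\label{eq:lengththree}
2L_y^z(f)=\sum_{y\lessdot a\lessdot b\lessdot z}\omega(y,a)\omega(a,b)\omega(b,z)\Big(2f(a)f(b)-\frac{1-\theta_b}{1-\theta_a}f(a)^2-\frac{\theta_a}{\theta_b}f(b)^2\Big).
\end{equation}

\section{Bruhat intervals as weighted posets}\label{sec:bruhat}

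We now make a Bruhat interval $X=[u,w]$ into a weighted poset in which every $\lambda\in V^*$ determines a flat function. We then verify Condition (B).

\subsection{Weights and heights}

Extend $B$ to a symmetric form on $\widetilde V=V\oplus V^*$ by setting $B(\phi,v)=-\frac12\phi(v)$ and $B(\phi,\psi)=0$ for $v\in V$ and $\phi,\psi\in V^*$. Let each $s\in S$ act on $\widetilde V$ by the isometry $v\mapsto v-2B(v,\alpha_s)\alpha_s$. This defines an action of $W$. Indeed, if $s\neq t$ and $m_{st}<\infty$, then the plane spanned by $\alpha_s$ and $\alpha_t$ is positive definite, and $st$ acts on it with order $m_{st}$ while fixing its orthogonal complement. A reflection $t$ with root $\beta$ acts by $v\mapsto v-2B(v,\beta)\beta$, so
\begin{equation}\label{eq:action}
t\phi=\phi+\phi(\beta)\beta\quad\text{for }\phi\in V^*.
\end{equation}

Let $\rho$ denote $\hgt$ regarded as an element of $\widetilde V$, and define $p(x)=x^{-1}\rho-\rho\in V$. For a cover $x\lessdot y=xt$ with label $\beta$, we have
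\begin{equation}\label{eq:edge}
p(y)-p(x)=-2B(x^{-1}\rho,\beta)\beta=\hgt(x\beta)\,\beta,
\end{equation}
and $\hgt(x\beta)>0$. For $\lambda\in V^*$, set
\begin{equation}\label{eq:weights}
g_\lambda(x)=\lambda(p(x)),\qquad\omega(x,y)=\frac1{\hgt(x\beta(x,y))},\qquad h=g_{\hgt}.
\end{equation}
By \eqref{eq:edge},
\begin{equation}\label{eq:labels}
\omega(x,y)\big(g_\lambda(y)-g_\lambda(x)\big)=\lambda(\beta(x,y)).
\end{equation}
In particular, $h$ is strictly increasing, so $X$ is a weighted poset.

\subsection{Intervals of length two}

The following identity expresses the commutativity of the operators in Chevalley's formula. We give a direct proof.

\begin{lemma}\label{lem:diamond}
If $\ell(y,z)=2$ and $(y,z)=\{a,b\}$, then
\[
\beta(y,a)\wedge\beta(a,z)=-\beta(y,b)\wedge\beta(b,z)\neq0.
\]
In particular, the four labels lie in the plane spanned by $\beta(a,z)$ and $\beta(b,z)$.
\end{lemma}

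\begin{proof}
Call the labels $\beta_1,\beta_2,\beta_3,\beta_4$ in the order displayed, and let $t_i$ be the corresponding reflections. Then $t_2t_1=t_4t_3=z^{-1}y\neq e$, so $\beta_1\wedge\beta_2\neq0$. Define $\Theta:V^*\to V$ by $\Theta\phi=z^{-1}y\phi-\phi$. By \eqref{eq:action},
\[
\Theta\phi=\phi(\beta_1)\beta_1+\big(\phi(\beta_2)-2B(\beta_1,\beta_2)\phi(\beta_1)\big)\beta_2.
\]
Therefore
\[
\Theta\phi\wedge\Theta\psi=\big(\phi(\beta_1)\psi(\beta_2)-\phi(\beta_2)\psi(\beta_1)\big)\,\beta_1\wedge\beta_2,
\]
which says that the second exterior power of $\Theta$ is the tensor $(\beta_1\wedge\beta_2)^{\otimes2}$. It also equals $(\beta_3\wedge\beta_4)^{\otimes2}$, so $\beta_1\wedge\beta_2=\pm\beta_3\wedge\beta_4$.

Choose $\lambda$ for which $\beta_1$ has smaller slope than $\beta_2$. This means that $\hgt\wedge\lambda$ is positive on $\beta_1\wedge\beta_2$. If the sign above were $+$, then both maximal chains of $[y,z]$ would be increasing in a $\lambda$-order, contrary to (F2). The last assertion follows because $\beta_2\neq\beta_4$.
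\end{proof}

\begin{proposition}\label{prop:flat}
The function $g_\lambda$ is flat for every $\lambda\in V^*$.
\end{proposition}

\begin{proof}
Let $\ell(y,z)=2$, and put $\delta=p(z)-p(y)\neq0$ and $\omega_a=\omega(y,a)\omega(a,z)$. By \eqref{eq:edge} and Lemma~\ref{lem:diamond},
\[
\sum_{y<a<z}\omega_a\big(p(a)-p(y)\big)\wedge\delta=\sum_{y<a<z}\beta(y,a)\wedge\beta(a,z)=0.
\]
Thus $\sum_a\omega_a(p(a)-p(y))=c\,\delta$ for some $c\in\R$. Taking heights gives $c=\sum_a\omega_a\theta_y^z(a)$. Applying $\lambda$ and comparing with \eqref{eq:lengthtwo}, we get $L_y^z(g_\lambda)=0$.
\end{proof}

\subsection{Intervals of length three}

We need two properties of the labels at the bottom of an interval. The first is closely related to Dyer's work on the cones spanned by these labels \cite{Dyer94}.

\begin{lemma}\label{lem:independent}
The labels of any three distinct upper covers of an element $y\in W$ are linearly independent.
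\end{lemma}

\begin{proof}
Suppose that three such labels lie in a plane $\Pi$. Then one of them, $\beta$, is a positive combination of the other two, $\beta'$ and $\beta''$. None of the three lies in $\Inv(y)$. Let $t$ be the reflection with root $\beta$. Counting the inversions of $yt$ gives
\begin{equation}\label{eq:lengthjump}
1=\ell(yt)-\ell(y)=|\Inv(t)\setminus\Inv(y)|-|\Inv(t)\cap\Inv(y)|.
\end{equation}
The involution $\gamma\mapsto-t\gamma$ of $\Inv(t)$ fixes only $\beta$, which contributes $1$ to the right side of \eqref{eq:lengthjump}. The two roots in any other orbit sum to a positive multiple of $\beta$, so they do not both lie in $\Inv(y)$, and their total contribution is nonnegative. It follows that every such orbit meets $\Inv(y)$.

Choose a nonzero $\nu\in\Pi$ with $B(\nu,\beta)=0$, with its sign chosen so that
\[
\beta'=n'(b'\beta+\nu)\quad\text{and}\quad\beta''=n''(b''\beta-\nu),\qquad n',n''>0.
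\]
By symmetry, we may assume that $b'\geq b''$. Then
\[
-t\beta'=n'(b'\beta-\nu)=\frac{n'}{n''}\beta''+n'(b'-b'')\beta.
\]
Hence $-t\beta'$ is a positive root outside $\Inv(y)$. So $\{\beta',-t\beta'\}$ is an orbit in $\Inv(t)$, different from $\{\beta\}$, that misses $\Inv(y)$. This is a contradiction.
\end{proof}

Fix an interval $[y,z]$ of length three. Call two atoms \textbf{adjacent} if they lie below a common coatom. By (F1), there are $k\geq2$ atoms, and their adjacency graph is a $k$-cycle when $k\geq3$. Write $\beta_a=\beta(y,a)$.

\begin{lemma}\label{lem:arcs}
For any $\lambda\in V^*$, each of the sets of atoms $\{a\mid\lambda(\beta_a)<0\}$ and $\{a\mid\lambda(\beta_a)>0\}$ is empty or connected in the adjacency graph.
\end{lemma}

\begin{proof}
Order the atoms by the positions of their labels in a $\lambda$-order. Let $a$ be an atom other than the first, and let $a\lessdot b\lessdot z$ be the increasing chain of $[a,z]$. By (F2), the chain $y\lessdot a\lessdot b\lessdot z$ is not increasing, so neither is $y\lessdot a\lessdot b$. Applying (F2) to $[y,b]$, we see that its other atom precedes $a$. Thus every atom but the first is adjacent to an earlier one, and all initial segments are connected. The first set in the statement is an initial segment. For the second, replace $\lambda$ by $-\lambda$.
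\end{proof}

\begin{proposition}\label{prop:crown}
If $\ell(y,z)=3$, then $L_y^z$ has at most one positive eigenvalue.
\end{proposition}

\begin{proof}
By invariance under $1$ and $h$, it suffices to consider the form \eqref{eq:lengththree}. With the atoms listed before the coatoms, its matrix is
\[
M=\begin{pmatrix}\Delta_1&H\\H^{T}&-\Delta_2\end{pmatrix},
\]
where $\Delta_1$ is diagonal, $\Delta_2$ is diagonal and positive definite, and $H_{ab}$ is positive if $a\lessdot b$ and zero otherwise. The Schur complement $J=\Delta_1+H\Delta_2^{-1}H^T$ has as many positive eigenvalues as $M$, and null vectors of $M$ restrict to null vectors of $J$. An off-diagonal entry of $J$ is positive for adjacent atoms and zero otherwise.

Let $\delta=p(z)-p(y)$. If $\lambda(\delta)=0$, then the flat function $g_\lambda-g_\lambda(y)$ vanishes at $y$ and $z$, so it is a null vector of $M$ by Proposition~\ref{prop:derivatives}(3). Hence $\ker J$ contains the space
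\[
Z=\{f_\lambda\mid\lambda(\delta)=0\},\quad\text{where }f_\lambda(a)=\lambda(\beta_a)/\omega(y,a).
\]
Its dimension is that of the span of the $\beta_a$ in $V/\R\delta$. If $k=2$, then $\dim Z\geq1$, so $J$ has rank at most one and we are done.

Suppose that $k\geq3$, and list the atoms cyclically as $a_1,\dots,a_k$. By Lemma~\ref{lem:independent}, $\dim Z\geq2$. The equation $Jf=0$ is a three-term recurrence around the cycle with positive outer coefficients, so a null vector is determined by its values at two adjacent atoms. This has two consequences. First, the two neighbors of any zero of a nonzero null vector carry nonzero values of opposite signs. Second, the null vectors that vanish at $a_k$ form a space of dimension at most one. We may therefore choose $f,f'\in Z$ with
\[
f\neq0,\qquad f(a_k)=0,\qquad f'(a_k)\neq0.
\]
Let $U=\{x\in\R^k\mid x_k=0\}$. Since $\R^k=U\oplus\R f'$ and $Jf'=0$, it suffices to find a hyperplane of $U$ on which $J$ is negative semidefinite.

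Write $f_i=f(a_i)$. Any $x$ that vanishes wherever $f$ does can be written as $x_i=f_i\xi_i$, and then $Jf=0$ gives
\begin{equation}\label{eq:groundstate}
x^TJx=-\sum_{i<j}J_{ij}f_if_j(\xi_i-\xi_j)^2.
\end{equation}
By Lemma~\ref{lem:arcs}, the positive entries of $f$ form one arc of the cycle and the negative entries form another. At one end, these arcs are separated by $a_k$. There are two possibilities at the other end.
\begin{enumerate}
\item[(i)] The arcs are separated by a single zero $a_j$. Then no adjacent entries of $f$ have opposite signs, so \eqref{eq:groundstate} is nonpositive on the hyperplane $x_j=0$ of $U$.
\item[(ii)] The arcs meet along an edge $a_ja_{j+1}$. Then $a_k$ is the only zero of $f$, and only this edge can contribute a positive term to \eqref{eq:groundstate}. That term vanishes on the hyperplane $x_j/f_j=x_{j+1}/f_{j+1}$ of $U$.\qedhere
\end{enumerate}
\end{proof}

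\begin{theorem}\label{thm:bruhat}
Every Bruhat interval, weighted by \eqref{eq:weights}, is a Lorentzian poset.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:criterion}, Condition (A) holds by (F1), and Condition (B) is Proposition~\ref{prop:crown}.
\end{proof}

\section{Alexandrov--Fenchel inequalities for Bruhat intervals}\label{sec:main}

We now return to degree polynomials. By Propositions~\ref{prop:chains} and~\ref{prop:flat} and Equation~\eqref{eq:labels}, every $y\in[u,w]$ satisfies
\begin{equation}\label{eq:bridge}
\deg_y^w(\lambda_1,\dots,\lambda_r)=\partial_{g_{\lambda_1}}\cdots\partial_{g_{\lambda_r}}G_y,\qquad r=\ell(y,w).
\end{equation}
In particular, mixed degrees are symmetric in their arguments, and $D_u^w(\lambda)=G_u(g_\lambda)$.

\begin{theorem}\label{thm:main}
Let $[u,w]$ be a Bruhat interval of length $d$ in a Coxeter group. Then $D_u^w$ is Lorentzian. If $d\geq2$ and $\lambda_3,\dots,\lambda_d\in K$, then the form
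\[
Q(\lambda_1,\lambda_2)=\deg_u^w(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_d)
\]
on $V^*$ has exactly one positive eigenvalue, and its radical is the annihilator of $V_u^w$.
\end{theorem}

\begin{proof}
Let $\{\varpi_s\}$ be the basis of $V^*$ dual to the simple roots. By \eqref{eq:labels}, the flat function $g_\lambda$ is weakly increasing for all $\lambda\in\overline K$, so it lies in $\overline{C(X)}$ by \eqref{eq:boundary}. Theorem~\ref{thm:bruhat} and Lemma~\ref{lem:closure}(1) then show that
\[
D_u^w=G_u\Big(\sum_{s\in S}z_s\,g_{\varpi_s}\Big)
\]
is Lorentzian. Taking a limit in (H), we also see that the form
\[
\widetilde Q(f,f')=\partial_f\partial_{f'}\partial_{g_{\lambda_3}}\cdots\partial_{g_{\lambda_d}}G_u
\]
on $\R^X$ has at most one positive eigenvalue. By \eqref{eq:bridge}, $Q$ is a pullback of $\widetilde Q$. Since $Q(\hgt,\hgt)>0$, it has exactly one positive eigenvalue.

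The annihilator of $V_u^w$ lies in $\rad Q$ by the definition of mixed degrees. We prove the converse by induction on $d$. Let $\mu\in\rad Q$. Then $\widetilde Q(g_\mu,h)=\widetilde Q(g_\mu,g_\mu)=0$ and $\widetilde Q(h,h)>0$, so $g_\mu\in\rad\widetilde Q$ by \eqref{eq:reverse}. For each atom $a$ of $[u,w]$, Proposition~\ref{prop:derivatives}(2) and \eqref{eq:bridge} now give
\begin{equation}\label{eq:atoms}
0=\widetilde Q(e_a,g_\mu)=\omega(u,a)\deg_a^w(\mu,\lambda_3,\dots,\lambda_d).
\end{equation}

We claim that $\mu$ annihilates $V_a^w$ for every atom $a$. If $d=2$, this is exactly \eqref{eq:atoms}. If $d\geq3$, put $Q_a=\deg_a^w(-,-,\lambda_4,\dots,\lambda_d)$. This form has one positive eigenvalue, and it satisfies $Q_a(\mu,\lambda_3)=0$ and $Q_a(\lambda_3,\lambda_3)>0$. By \eqref{eq:reverse}, $Q_a(\mu,\mu)\leq0$, with equality only if $\mu\in\rad Q_a$. On the other hand, by symmetry of mixed degrees,
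\[
0=Q(\mu,\mu)=\sum_a\lambda_3(\beta(u,a))\,Q_a(\mu,\mu),
\]
and every coefficient $\lambda_3(\beta(u,a))$ is positive. Hence $\mu\in\rad Q_a$ for all $a$, and the claim follows by induction.

Thus $\mu$ annihilates the label of every cover that does not start at $u$. Every cover $u\lessdot a$ lies in a subinterval $[u,b]$ of length two, so its label is a combination of such labels by Lemma~\ref{lem:diamond}. Therefore $\mu$ annihilates $V_u^w$.
\end{proof}

For $n\in\Z_{\geq0}^S$ with sum $d$, let $c_n$ be the mixed degree on $[u,w]$ in which each $\varpi_s$ occurs $n_s$ times, so that $D_u^w=\sum_nc_nz^n/n!$.

\begin{corollary}\label{cor:AF}
Let $[u,w]$ be a Bruhat interval of length $d\geq2$ in a Coxeter group.
\begin{enumerate}
\item Inequality \textnormal{(AF)} holds for all $\lambda_1,\dots,\lambda_d\in\overline K$. If they all lie in $K$, then equality holds if and only if the restrictions of $\lambda_1$ and $\lambda_2$ to $V_u^w$ are proportional.
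\item For $\lambda,\mu\in\overline K$, the mixed degrees of $k$ copies of $\lambda$ and $d-k$ copies of $\mu$ form a log-concave and unimodal sequence in $k$.
\item The set $\{n\mid c_n\neq0\}$ is M-convex, and $c_n^2\geq c_{n+e_s-e_t}\,c_{n-e_s+e_t}$ whenever $s\neq t$ and $n_s,n_t\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For forms in $K$, part (1) is Theorem~\ref{thm:main} combined with \eqref{eq:reverse}, and the inequality extends to $\overline K$ by continuity. For $\lambda,\mu\in K$, the sequence in (2) is positive and log-concave, hence unimodal, and both log-concavity and unimodality survive limits. In (3), M-convexity is part of the Lorentzian property, and the inequality is a case of (1).
\end{proof}

We end with the smallest example that involves an irrational label in all three degrees of its recursion.

\begin{example}[A dihedral interval]
Let $S=\{s,t\}$ with $m_{st}=m\geq3$, and put $\kappa=2\cos(\pi/m)$. The covers $st\lessdot sts$ and $ts\lessdot sts$ have labels $\alpha_s$ and $(\kappa^2-1)\alpha_s+\kappa\alpha_t$. Summing over the four maximal chains of $[e,sts]$ gives
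\[
D_e^{sts}=\frac\kappa6\Big((\kappa^2-1)z_s^3+3\kappa z_s^2z_t+3z_sz_t^2\Big).
\]
The numbers $c_n$ are $\kappa$ times the log-concave sequence $(\kappa^2-1,\kappa,1,0)$. For $m=3$, we recover the volume polynomial $\frac12z_sz_t(z_s+z_t)$ of the variety of complete flags in $\mathbb C^3$. For $m=5$, the number $\kappa$ is the golden ratio.
\end{example}

\end{document}
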